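\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{clm}{Claim}
\newtheorem{cor}{Corollary}
\newcommand\lcr{{\rm lcr}}
\newcommand\CC{{\mathcal C}}
\newcommand\DD{{\mathcal D}}
\newenvironment{proof}%
{\noindent{\emph{Proof.}\ }}%
{\hfill$\square$\par\bigskip}%

\begin{document}

\title{Obstructions for $k$-immersions of graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is \emph{$k$-planar} if it has a drawing in the plane with at most $k$ crossings on each edge. We show that the graphs in a minor-closed class are $k$-planar, with $k$ depending only on their maximum degree, if and only if the class misses some projective-planar graph and some near-planar graph. Every other minor-closed class contains cubic graphs of order $n$ in which some edge must be crossed $n^{1/8-o(1)}$ times. In particular, there is no $k$ for which all cubic toroidal graphs are $k$-planar. Our obstructions work in all surfaces. They show that the graphs embeddable in one surface are first-order transducible from those embeddable in another only if the first class is contained in the second, and that $K_{t+1}$-minor-free graphs are not transducible from $K_t$-minor-free graphs for any $t\ge4$.
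\end{abstract}

\noindent\textbf{AMS classifications:} 05C10, 05C62, 05C83, 03C13.

\medskip

\noindent\textbf{Keywords:} $k$-planar graph, local crossing number, surface, graph minor, first-order transduction.

\section{Introduction}

A drawing of a graph in a surface is a \emph{$k$-immersion} if no edge takes part in more than $k$ crossings. The graphs that have a $k$-immersion in the plane are called \emph{$k$-planar}, and the least such $k$ is the \emph{local crossing number} $\lcr(G)$. It is sometimes also required that two edges cross at most once. Our lower bounds then hold a fortiori, and in the plane this requirement can be met at the cost of replacing $k$ by a function of $k$ \cite{HLRT}. Surfaces are connected, compact and without boundary. A graph is \emph{near-planar} if deleting at most one edge makes it planar.

The case $k=1$ goes back to Ringel \cite{R}. Korzhik and Mohar \cite{KM} asked whether the minimal non-1-planar graphs can be characterized. They constructed exponentially many of them and proved that recognizing 1-planar graphs is NP-complete; see also \cite{GB}. The problem is hard for every fixed $k\ge1$ \cite{UW}, and it is even NP-hard to approximate the local crossing number within any constant factor \cite{GKO}.

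We therefore cannot expect a useful description of the obstructions for one value of $k$. We may still try to describe what makes the local crossing number unbounded in a class of graphs. Two causes are familiar. They correspond to the two introductory examples of \cite{KM}.

\medskip

{\bf Example 1.}
If the crossing number of $G$ exceeds $k|E(G)|/2$, then $G$ is not $k$-planar. For instance, cubic expanders have unbounded local crossing number.

\medskip

The second example uses van Kampen's theorem \cite{vK}: under every continuous map of $K_5$ to the plane, the images of some two disjoint edges intersect.

\medskip

{\bf Example 2.}
Replace every edge of $K_5$ by $t$ paths of length two. The resulting graph embeds in the torus and in the projective plane. Given a $k$-immersion of it in the plane, choose one of the $t$ paths for each edge at random. Two chosen paths cross with probability at most $2k/t$. There are 15 pairs of disjoint edges in $K_5$, so $t\le 30k$.

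\medskip

Neither example says anything about graphs of bounded degree in a proper minor-closed class. The second needs large degrees, and the first fails because such graphs have linear crossing number. The latter was proved by Pach and T\'oth \cite{PT} for orientable surfaces and by Wood and Telle \cite{WT} in general. Thus the \emph{average} edge is crossed a bounded number of times. When the tree-width is bounded, the same can be achieved for \emph{every} edge \cite{WT}. This leaves the following questions.

\begin{quote}
Is there a $k$ such that all cubic toroidal graphs are $k$-planar? In which minor-closed classes is the local crossing number bounded in terms of the maximum degree?
\end{quote}

The first question also matters in finite model theory, where graph classes are compared by first-order transductions. Gajarsk\'y, G{\l}adkowski, Jedelsk\'y, Pilipczuk and Toru\'nczyk \cite{GGJPT} proved that tree-width yields a strict hierarchy, and that $K_{t+2}$-minor-free graphs are not transducible from $K_t$-minor-free graphs. The corresponding problem for surfaces remained open, even for the torus and the plane. Hlin\v{e}n\'y and Jedelsk\'y \cite{HJ} related it to $k$-immersions and proposed drawings as a way to solve it.

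In this paper we answer both questions and solve the problem for all surfaces.

In Sect.~\ref{sec:hub} we construct a third kind of obstruction. The vertices of a graph are replaced by grids whose sizes grow geometrically, and the edges by shallow forests. Two grids of the same size can be drawn on top of each other, but two of very different sizes cannot. Starting with $K_5$, we obtain cubic toroidal, projective-planar and near-planar graphs with local crossing number $n^{1/8-o(1)}$ (Theorem~\ref{thm:plane}). As in Example 2, the proof chooses a copy of the original graph at random, which is a form of Leighton's embedding method \cite{Le}.

In Sect.~\ref{sec:surf} we extend this to all surfaces. If some graph embeds in $\Sigma$ but not in $\Gamma$, then there is no $k$ for which all cubic graphs embeddable in $\Sigma$ have $k$-immersions in $\Gamma$ (Theorem~\ref{thm:surf}).

In Sect.~\ref{sec:FO} we deduce that the graphs embeddable in a surface are transducible from a minor-closed class only if they belong to it (Theorem~\ref{thm:FO}). We also close the gap between $t+2$ and $t+1$ in the result of \cite{GGJPT} (Theorem~\ref{thm:Had}).

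In Sect.~\ref{sec:char} we prove that there are no further obstructions. In a minor-closed class, the local crossing number is bounded in terms of the maximum degree unless the class contains all near-planar graphs or all projective-planar graphs (Theorem~\ref{thm:char}). This part rests on the structure theorem of Robertson and Seymour \cite{RS16}. The structure of graphs excluding a near-planar minor was studied in \cite{MPTW}, and we derive directly what we need about it. The final induction follows the way tree-partitions are constructed for graphs of bounded degree \cite{DO}.

\section{Hub graphs}\label{sec:hub}

Let $S$ be a simple graph with $m$ edges and no isolated vertices, embedded in a surface $\Sigma$. We assume that its vertex set is $\{1,\dots,h\}$ or $\{0,1,\dots,h\}$, and that the vertex 0, if present, has degree 4. Let $R=2^r$ with $r\ge2$, let $q$ be the smallest power of 2 with $q\ge r$, and put
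\[
W_0=1,\qquad W_i=qR^i\quad (1\le i\le h).
\]

The \emph{hub} of a vertex $i\ge1$ of degree $d_i$ is the Cartesian product of a cycle of length $d_iW_i$ and a path with $W_i$ vertices. The copies of the cycle are its \emph{rings} and the copies of the path are its \emph{spokes}. We draw the hub, with concentric rings, in a small disc around $i$. The vertices of the outermost ring are the \emph{ports}. They are divided into $d_i$ blocks of $W_i$ consecutive ports, one block for each edge at $i$, following the cyclic order of these edges. The hub of the vertex 0 is a single vertex, which serves as the only port for each of its four edges.

The \emph{funnel} of an edge $e=ij$, where $i<j$, consists of $W_i$ disjoint complete binary trees with $W_j/W_i$ leaves each. The leaves are identified with the $W_j$ ports of $j$ for $e$. The roots are joined by a matching to the $W_i$ ports of $i$ for $e$. We do this so that the funnel is drawn without crossings in a narrow band along $e$.

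All vertices of the resulting graph have degree 3 or 4. Split every vertex of degree 4 into two adjacent vertices of degree 3, respecting the embedding. We obtain a cubic graph $G(S,R)$ embedded in $\Sigma$, which we call a \emph{hub graph}. Its rings and spokes are the connected subgraphs arising from the original rings and spokes. For fixed $S$ it has $O(R^{2h}r^2)$ vertices.

If $e$ is an edge at 0, then its funnel is a single tree, attached to the hub of 0 by one edge. After deleting this edge we can pull the tree back to the other hub. This gives the following observation.

\medskip

(A) Let $e$ be an edge at 0, and let $S$ be embedded in the torus by adding a handle that carries $e$ to a plane embedding of $S-e$. Then $G(S,R)$ is near-planar.

\medskip

\begin{lem}\label{lem:select}
Let $G=G(S,R)$, where $R\ge 20m^2(h+1)k$. Suppose that some pairs of vertices of $G$ are declared to be in \emph{conflict}, each vertex being in conflict with at most $k$ others. Let $Z$ be a set of at most $k$ vertices of $G$, where $Z=\emptyset$ if\/ $0\in V(S)$. Then $G-Z$ has connected subgraphs $A_e$, $e\in E(S)$, such that:
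\begin{itemize}
\item[\rm (i)] for every vertex $i$ of $S$, the subgraphs $A_e$ with $e$ incident with $i$ have a common vertex;
\item[\rm (ii)] if $e$ and $f$ are disjoint edges, then $A_e$ and $A_f$ are disjoint, and no vertex of $A_e$ is in conflict with a vertex of $A_f$.
\end{itemize}
\end{lem}

\begin{proof}
Choose a ring in the hub of each $i\ge1$ and a leaf in each funnel, uniformly and independently at random. In the funnel of $e=ij$, the chosen leaf is a port of one hub, and the root of its tree is joined to a port of the other. Each of these two ports is uniformly distributed in its block.

We let $A_e$ be induced by at most three \emph{pieces}. The \emph{short piece} consists of the proper ancestors of the chosen leaf, together with the hub of 0 if $e$ is incident with 0. For each end $i\ge1$ of $e$, the \emph{piece at $i$} consists of the chosen ring of $i$ and the spoke through the port just described. Then $A_e$ is connected and (i) holds.

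A piece at $i$ has at most $2(h+1)W_i$ vertices, and it contains a given vertex with probability at most $2/W_i$. A short piece has at most $\log_2W_h+2\le(h+2)q$ vertices. If $e$ is not incident with 0, then its short piece contains a given vertex with probability at most $1/W_1$.

Let $e$ and $f$ be disjoint edges. Then $A_e$ and $A_f$ lie in different hubs and funnels, so they are disjoint, and they depend on different random choices, so they are independent. Suppose that $X$ and $Y$ are independent random sets, that $|X|\le a$, and that $Y$ contains each vertex with probability at most $p$. By conditioning on $X$ we see that there is a conflict between $X$ and $Y$ with probability at most $kap$. We apply this to a piece of $A_e$ and a piece of $A_f$.

If they are pieces at $i$ and at $j$, then $i\ne j$, say $i<j$. Taking the first as $X$, we get the bound
\[
k\cdot 2(h+1)W_i\cdot\frac{2}{W_j}\le\frac{4(h+1)k}{R}.
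\]
Otherwise we take a short piece as $X$. If both pieces are short, we do it so that the edge of the other piece is not incident with 0. We get the bound
\[
k\cdot(h+2)q\cdot\frac{2}{W_1}\le\frac{4(h+1)k}{R}.
\]
There are at most $9m^2/2$ pairs of pieces to consider. Moreover, some $A_e$ meets $Z$ with probability at most $2k/R$. The probability that the lemma fails for our choice is thus at most $(18m^2(h+1)+2)k/R<1$.
\end{proof}

\begin{thm}\label{thm:plane}
There is a constant $c>0$ such that for every surface $\Sigma$ other than the sphere and for infinitely many $n$, some cubic graph $G$ of order $n$ embeds in $\Sigma$ and satisfies
\[
\lcr(G)\ge c\,n^{1/8}(\log n)^{-1/4}.
\]
There are also near-planar cubic graphs satisfying this inequality for infinitely many $n$.
\end{thm}

\begin{proof}
Embed $S=K_5$, with vertices $0,\dots,4$, in $\Sigma$. For the near-planar graphs, embed it as in (A). Suppose that $G=G(S,R)$ has a $k$-immersion in the plane. Declare two vertices $v,w$ to be in conflict if they are adjacent or an edge at $v$ crosses an edge at $w$. Each vertex is in conflict with at most $6k+3$ others.

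Suppose that $R\ge10^4(6k+3)$, and take the subgraphs $A_e$ of Lemma~\ref{lem:select}. Map each vertex $i$ of $K_5$ to a vertex given by (i), and each edge $e$ to a path in $A_e$. By (ii), disjoint edges have disjoint images in the plane. This contradicts van Kampen's theorem. Hence $\lcr(G)=\Omega(R)$, while $R\le n=O(R^8\log^2R)$.
\end{proof}

\begin{cor}
There are minimal non-$1$-planar graphs of maximum degree $3$ and arbitrarily large girth that are projective-planar, and others that are near-planar.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:plane}, there is a cubic graph of the required kind that is not $k$-planar. Replace its edges by paths of length $k$. The resulting graph is not 1-planar, and each of its minimal non-1-planar subgraphs has girth at least $3k$.
\end{proof}

\section{$k$-immersions in other surfaces}\label{sec:surf}

In other surfaces we replace van Kampen's theorem by an argument about minors. Denote by $H^+$ the graph obtained from $H$ by replacing every edge by a path of length three. The next lemma is a variant of an observation of Lee \cite{Lee}.

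\begin{lem}\label{lem:minor}
Let $H$ have no isolated vertices. Suppose that a graph $F$ has connected subgraphs $A_e$, $e\in E(H^+)$, such that $A_e$ meets $A_f$ if and only if $e$ and $f$ have a common end. Then $F$ has an $H$ minor.
\end{lem}

\begin{proof}
For $u\in V(H)$, let $B_u$ be the union of the subgraphs $A_e$ with $e$ incident with $u$. The subgraphs $B_u$ are connected and pairwise disjoint. If $e$ is the middle edge of the path replacing $uv$, then $A_e$ meets $B_u$ and $B_v$ and no other $B_w$. Thus it contains a path from $B_u$ to $B_v$ whose inner vertices lie in no $B_w$. Distinct middle edges yield disjoint paths.
\end{proof}

A \emph{$k$-representation} of $G$ in a graph $F$ assigns to every vertex $v$ of $G$ a nonempty connected subgraph $\beta(v)$ of $F$, so that $\beta(v)$ meets $\beta(w)$ whenever $vw\in E(G)$, and each $\beta(v)$ meets $\beta(w)$ for at most $k$ vertices $w\ne v$. There is no restriction on the degrees in $F$.

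\begin{thm}\label{thm:robust}
Let $H$ be a graph embeddable in a surface $\Sigma$. For every $k\ge1$ there is a cubic graph $G$ embeddable in $\Sigma$, of order polynomial in $k$, with the following property. If $Z\subseteq V(G)$, $|Z|\le k$, and $G-Z$ has a $k$-representation in a graph $F$, then $F$ has an $H$ minor.
\end{thm}

\begin{proof}
By adding pendant edges, we may assume that $H$ has no isolated vertices. Embed $S=H^+$ in $\Sigma$ and number its vertices $1,\dots,h$. Let $G=G(S,R)$ for the least $R$ allowed in Lemma~\ref{lem:select}. Declare $v,w\notin Z$ to be in conflict if $\beta(v)$ meets $\beta(w)$, and take the subgraphs $A_e$ given by that lemma. The subgraphs $\bigcup_{v\in V(A_e)}\beta(v)$ of $F$ satisfy the hypothesis of Lemma~\ref{lem:minor}.
\end{proof}

\begin{thm}\label{thm:surf}
Let $\Sigma$ and\/ $\Gamma$ be surfaces such that some graph embeds in $\Sigma$ but not in $\Gamma$. Then there is an $\varepsilon>0$ such that, for infinitely many $n$, some cubic graph of order $n$ embeds in $\Sigma$ and has no $n^\varepsilon$-immersion in $\Gamma$.
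\end{thm}

\begin{proof}
Let $H$ embed in $\Sigma$ but not in $\Gamma$, and let $G$ be given by Theorem~\ref{thm:robust} with $6k+3$ in place of $k$. Suppose that $G$ has a $k$-immersion in $\Gamma$. By turning the crossings into vertices we obtain a graph $F$ embedded in $\Gamma$. Let $\beta(v)$ be the union of the three paths of $F$ that form the edges at $v$. This is a $(6k+3)$-representation of $G$, so $F$ has an $H$ minor, a contradiction. The order of $G$ is polynomial in $k$, and the theorem follows.
\end{proof}

For example, $K_7$ embeds in the torus but not in the Klein bottle, and projective-planar graphs have unbounded orientable genus; see \cite{MT}. So for no $k$ do all cubic toroidal graphs have $k$-immersions in the Klein bottle. Similarly, cubic projective-planar graphs have unbounded local crossing number in every orientable surface.

\section{Transductions between minor-closed classes}\label{sec:FO}

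A (first-order) \emph{transduction} takes a fixed number of copies of a graph, colors the vertices arbitrarily with a fixed number of colors, redefines adjacency by a fixed first-order formula, and passes to an induced subgraph. A class $\DD$ is \emph{transducible} from a class $\CC$ if a single transduction produces every member of $\DD$ from some member of $\CC$.

We need only one fact about this notion. A graph $G$ is a \emph{$k$-congested depth-$k$ minor} of $F$ if its vertices $v$ can be assigned connected subgraphs $\eta(v)$ of $F$ of radius at most $k$, so that every vertex of $F$ lies in at most $k$ of them, and for each edge $vw$ the subgraphs $\eta(v)$ and $\eta(w)$ intersect or are joined by an edge.

\begin{thm}[\cite{GGJPT}]\label{thm:GGJPT}
Let $\CC$ be a class of bounded expansion, for instance a proper minor-closed class. Let $\DD$ be transducible from $\CC$ and exclude some complete bipartite graph as a subgraph. Then there is a $k$ such that every graph in $\DD$ is a $k$-congested depth-$k$ minor of a graph obtained from a member of $\CC$ by adding a universal vertex.
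\end{thm}

\begin{lem}\label{lem:FO}
Let a class $\DD$ of cubic graphs be transducible from a proper minor-closed class $\CC$. Then there is a $k'$ such that every $G\in\DD$ has a set $Z$ of at most $k'$ vertices for which $G-Z$ has a $k'$-representation in a member of $\CC$.
\end{lem}

\begin{proof}
Take $k$, $F\in\CC$ and $\eta$ from Theorem~\ref{thm:GGJPT}. Let $Z$ consist of the at most $k$ vertices $v$ for which $\eta(v)$ contains the universal vertex. For every edge $vw$ of $G-Z$, fix a vertex of $\eta(v)$ and a vertex of $\eta(w)$ that are equal or adjacent. Let $\beta(v)$ consist of a center of $\eta(v)$ and, for each edge $vw$ of $G-Z$, a path of length at most $k+1$ that runs in $\eta(v)$ from the center to the first fixed vertex and then steps to the second, if they differ.

Then $\beta(v)$ meets $\beta(w)$ for every edge $vw$, and $\beta(v)$ has at most $3k+4$ vertices. A vertex of $\beta(w)$ lies in $\eta(w)$ or in $\eta(w')$ for a neighbor $w'$ of $w$. Thus each vertex of $F$ lies in at most $4k$ of the subgraphs $\beta(w)$, and we may take $k'=4k(3k+4)$.
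\end{proof}

\begin{thm}\label{thm:FO}
For a surface $\Sigma$ and a minor-closed class $\CC$, the following are equivalent:
\begin{itemize}
\item[\rm (a)] $\CC$ contains all graphs embeddable in $\Sigma$;
\item[\rm (b)] the class of graphs embeddable in $\Sigma$ is transducible from $\CC$;
\item[\rm (c)] the class of cubic graphs embeddable in $\Sigma$ is transducible from $\CC$.
\end{itemize}
In particular, toroidal graphs are not transducible from planar graphs.
\end{thm}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c). Suppose that (c) holds and that some graph $H\notin\CC$ embeds in $\Sigma$. Take $k'$ from Lemma~\ref{lem:FO}, and apply Theorem~\ref{thm:robust} to $H$ and $k'$. We find that a member of $\CC$ has an $H$ minor, a contradiction.
\end{proof}

\begin{thm}\label{thm:Had}
For every $t\ge4$, the class of cubic $K_{t+1}$-minor-free graphs is not transducible from the class of $K_t$-minor-free graphs.
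\end{thm}

\begin{proof}
If $t\ge6$, then $K_t$ embeds in a surface of Euler genus $\lceil(t-3)(t-4)/6\rceil$ by the Map Color Theorem \cite{R2}. By Euler's formula, $K_{t+1}$ does not embed in this surface, so Theorem~\ref{thm:FO} applies. For $t=4$ we use the sphere.

For $t=5$, let $S=K_5^+$, where 0 is one of the vertices of degree 4, and embed $S$ as in (A). The graphs $G(S,R)$ are near-planar, so their disjoint unions have no $K_6$ minor. Suppose that these unions are transducible from $K_5$-minor-free graphs, and take $k'$ from Lemma~\ref{lem:FO}. Consider $k'+1$ disjoint copies of $G(S,R)$ with $R$ large. One copy avoids $Z$, and so it has a $k'$-representation in a $K_5$-minor-free graph $F$. As in the proof of Theorem~\ref{thm:robust}, Lemmas~\ref{lem:select} and~\ref{lem:minor} give a $K_5$ minor in $F$, a contradiction.
\end{proof}

\section{Classes with bounded local crossing number}\label{sec:char}

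Throughout this section we fix an integer $\Delta\ge3$, a near-planar graph $J$ and a projective-planar graph $P$, both without isolated vertices. A quantity is \emph{bounded} if it is at most a function of $J$, $P$ and $\Delta$. Our aim is to show that graphs of maximum degree at most $\Delta$ with no $J$ minor and no $P$ minor have bounded local crossing number.

We now allow parallel edges. The \emph{quotient} by a partition of the vertex set is obtained by identifying each part to one vertex, deleting loops and keeping parallel edges. We write $\delta(X)$ for the set of edges with exactly one end in $X$. If the vertices of a graph have nonnegative weights, then a set is \emph{light} if it carries at most half of the total weight, and \emph{heavy} otherwise. Two disjoint sets cannot both be heavy.

An \emph{arrangement} of a graph in a surface expresses the graph as a union of edge-disjoint subgraphs, called \emph{cells}, and assigns a closed disc to every cell. Some vertices, called \emph{nodes}, are represented by distinct points of the surface. The disc of a cell has the nodes of this cell on its boundary and contains no other nodes. Two cells have only nodes in common, and two discs meet only in nodes.

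In an \emph{$\alpha$-arrangement}, at most $\alpha$ cells are designated as \emph{vortices}. The other cells are \emph{small} and have at most three nodes each. Every vortex has a path-decomposition with \emph{bags} $B_1,\dots,B_n$, where $|B_i\cap B_{i+1}|\le\alpha$, and with points $\omega_1,\dots,\omega_n$ in this order on the boundary of its disc. Each of its nodes lies at some $\omega_i$ and belongs to $B_i$. A vertex is \emph{inner} if it is not a node and lies in a small cell or in exactly one bag.

\begin{thm}[Robertson and Seymour]\label{thm:RS}
For every graph $L$ there is an $\alpha$ such that every vertex-weighted graph $F$ without an $L$ minor has a set $Z$ of at most $\alpha$ vertices satisfying one of the following:
\begin{itemize}
\item[\rm (i)] all components of $F-Z$ are light;
\item[\rm (ii)] $F-Z$ has an $\alpha$-arrangement in a surface in which $L$ does not embed, and the inner vertices of each small cell and of each bag form a light set.
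\end{itemize}
\end{thm}

This is (3.1) of \cite{RS16}, with the vortices decomposed by (8.1) of \cite{RS9}. Indeed, if deleting at most $3\theta$ vertices always leaves a heavy component, then these components define a tangle of order $\theta$. For large $\theta$, the arrangement given in \cite{RS16} is central for this tangle, so the inner vertices of a small cell or of a bag avoid a heavy component.

We also use three standard facts about embedded graphs.

\medskip

(B) For every projective-planar graph $H$ there is an $r$ such that every graph embedded in the projective plane either has an $H$ minor or meets some noncontractible simple closed curve in fewer than $r$ points \cite{RS7}.

\medskip

(C) If two points of the sphere are not separated by $p$ disjoint cycles of an embedded graph, then some arc joining them meets the graph in at most $p+1$ points.

\medskip

(D) For every planar graph $H$ and distinct $u,u'\in V(H)$, the following holds when $c$ is large enough. Let a graph embedded in an annulus contain disjoint nested cycles $C_1,\dots,C_c$, where $C_1$ and $C_c$ bound the annulus, and $c$ disjoint paths from $C_1$ to $C_c$. Then it has an $H$ minor in which the branch sets of $u$ and $u'$ contain $C_1$ and $C_c$, respectively.

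\medskip

For (D), contract $C_1$ and $C_c$ to two poles, and choose the remaining cycles and the paths with as few edges as possible in their union. They then form a cylindrical grid (cf.\ \cite{GT}), and a drawing of $H$ with $u,u'$ at the poles can be traced in any sufficiently large such grid.

A small cell is \emph{linked} if any two of its nodes are joined within the cell by a path containing no other node. The \emph{skeleton} of an arrangement is the embedded graph on the nodes obtained by drawing, in the disc of each small cell, a complete graph on the nodes of this cell.

\begin{lem}\label{lem:lift}
Let $F$ be the union of some linked small cells of an arrangement and a graph containing none of their inner vertices. Let $F^*$ be obtained by replacing each of these cells by the complete graph on its nodes. If $H$ has no isolated vertices and $F^*$ has an $H^+$ minor, then $F$ has an $H$ minor.
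\end{lem}

\begin{proof}
For $e\in E(H^+)$, take the connected subgraph of $F^*$ induced by the branch sets of the two ends of $e$. Replace each new edge in it by a path through the corresponding cell. Two disjoint subgraphs cannot use the same cell, since this would require four nodes. Hence Lemma~\ref{lem:minor} applies.
\end{proof}

\begin{lem}\label{lem:sphere}
If $F$ has no $J$ minor and no $P$ minor, then the conclusion of Theorem~\ref{thm:RS} holds with a bounded $\alpha$, where in {\rm (ii)} the surface is the sphere and all small cells are linked.
\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:RS} with $L=J$, and assume (ii). Near-planar graphs embed in the torus and in the Klein bottle, so the surface is the sphere or the projective plane.

A \emph{bridge} of a small cell is an edge between two of its nodes, or a component of its inner vertices together with the edges leaving it. If some bridge has three nodes, then the cell is linked. Otherwise we split the cell, collecting the bridges with the same set of nodes into one new cell. The new cells are linked, and their discs fit into the old disc.

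Suppose that the surface is the projective plane. By Lemma~\ref{lem:lift}, the skeleton has no $P^+$ minor. By (B), some noncontractible simple closed curve $\gamma$ meets it in a bounded number of points. We may assume that $\gamma$ meets the discs of small cells only in nodes. By taking shortcuts inside the discs of vortices, we may also assume that it crosses each of them at most once.

Add the nodes on $\gamma$ to $Z$. If $\gamma$ crosses the disc of a vortex, then it cuts the sequence $\omega_1,\dots,\omega_n$ into at most three intervals. Add to $Z$ the at most $2\alpha$ vertices that occur in bags of two different intervals. Each interval now forms a vortex of its own, and all discs can be chosen disjoint from $\gamma$. The complement of $\gamma$ is an open disc, so we have an arrangement in the sphere.
\end{proof}

The next lemma is the main step. The vertex $o$ will later stand for everything outside the part of the graph that is being drawn.

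\begin{lem}\label{lem:local}
There is a bounded number $s$ with the following property, where $b=2(s+\Delta)$. Let $G$ have no $J$ minor and no $P$ minor. Let a vertex $o$ have degree at most $b$, and let all other vertices have degree at most $\Delta$. Then $V(G)$ has a partition in which $\{o\}$ is a part, every other part $X$ satisfies $|\delta(X)|\le s+b/2$, and the quotient has bounded local crossing number.
\end{lem}

\begin{proof}
Let the weight of a vertex of $G-o$ be the number of its edges to $o$. At most $b/2$ edges join a light set to $o$. Apply Lemma~\ref{lem:sphere} to $G-o$, obtaining $\alpha$ and $Z$, and put $\Delta_1=(3\alpha+3)\Delta$. Choose an edge $uu'$ of $J^+$ such that $J^+-uu'$ is planar, and let $c\ge\Delta_1$ be large enough for (D) with this graph and these vertices. Put $s=(\alpha+2c)\Delta_1$. None of these numbers depends on $b$. Each of our parts will be a single vertex, or a light set sending at most $s$ edges to the rest of $G-o$.

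If all components of $G-o-Z$ are light, take as parts these components and the vertices of $Z\cup\{o\}$. The quotient has a bounded number of edges, and we are done.

Otherwise, contract every component formed by the inner vertices of a small cell or of a bag, adding up the weights. Denote the resulting minor of $G$ by $Q$. Every vertex of $Q-o$ is light or is a vertex of $G$, and it has degree at most $\Delta_1$ in $Q-o$. It suffices to partition $V(Q)$. Let $M$ be the heavy component of $Q-o-Z$. If deleting a set $Y$ of at most $2c$ vertices from $M$ leaves only light components, then we finish as above, with $Z\cup Y$ in place of $Z$. We may therefore assume:

\medskip

(E) $M-Y$ has a heavy component whenever $|Y|\le2c$.

\medskip

The graph $M$ inherits an arrangement in the sphere whose small cells and bags have bounded size. We discard the cells without edges. Draw every small cell inside its disc, in a narrow neighborhood of its part of the skeleton. For a vortex, regard the disc as round, put every vertex that is not a node on the boundary next to the point $\omega_i$ of a bag containing it, and draw the edges as chords. An edge with one end among the first $i$ positions and the other among the remaining positions has an end in $B_i\cap B_{i+1}$. Hence every chord of the disc crosses a bounded number of edges. In this drawing of $M$, each edge has a bounded number of crossings.

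Two vertices of $M$ are \emph{$d$-close} if they are joined by an arc that avoids the other vertices and has at most $d$ crossings with the drawing.

\begin{clm}\label{clm:far}
For every bounded $p$ there is a bounded $d$ such that any two vertices of $M$ are $d$-close or are separated by $p$ disjoint cycles of the skeleton.
\end{clm}

If there are no such cycles, take the arc given by (C). We may assume that it enters the narrow neighborhood of the skeleton a bounded number of times, crossing a bounded number of edges each time. Then we shorten it so that it passes through each vortex at most once, along a straight segment. This proves the claim.

\medskip

A \emph{pocket} is the vertex set of a light component of $M-Y$, where $|Y|\le c$. We write $N(X)$ for the set of neighbors of $X$ in $M-X$. By (E), single vertices are light. As $c\ge\Delta_1$, they are pockets, so every vertex of $M$ lies in a maximal pocket.

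\begin{clm}\label{clm:pocket}
If $X$ and $X'$ are maximal pockets, then $M-X$ is connected and $X\cup X'\ne V(M)$.
\end{clm}

Let $D$ be the heavy component of $M-N(X)$. Every $y\in N(X)$ has a neighbor in $D$, since otherwise $X\cup\{y\}$ would lie in a light component of $M-(N(X)\setminus\{y\})$. Every other component of $M-N(X)$ has a neighbor in $N(X)$. Thus $M-X$ is connected. The heavy component of $M-N(X)-N(X')$ is contained neither in $X$ nor in $X'$, so it is disjoint from both. This proves the claim.

\medskip

Two maximal pockets $X$ and $X'$, possibly equal, are \emph{related} if they intersect, or are joined by an edge, or are joined by a path of $Q$ whose inner vertices lie outside $M$.

\begin{clm}\label{clm:close}
There is a bounded $d$ such that, whenever $X$ and $X'$ are related, every $a\in N(X)$ and every $a'\in N(X')$ are $d$-close.
\end{clm}

If $X$ and $X'$ are related by a path $T$ outside $M$, let $x\in X$ and $x'\in X'$ be its ends. Call a cell \emph{exceptional} if it is a vortex or contains $x$, $x'$ or a vertex of $N(X)\cup N(X')$. The number of exceptional cells is bounded.

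Suppose that $a$ and $a'$ are not $d$-close, where $d$ is large. By Claim~\ref{clm:far}, they are separated by many disjoint nested cycles of the skeleton. The disc of a cell meets at most three of these cycles. So we can find $c$ consecutive cycles $C_1,\dots,C_c$, numbered from $a$ towards $a'$, such that the closed annulus between $C_1$ and $C_c$ avoids the discs of all exceptional cells.

Let $M^*$ be obtained from $M$ by replacing the other cells by complete graphs on their nodes. Inside the annulus, $M^*$ coincides with the skeleton and has no crossings. Every path of $M$ between two vertices of $M^*$ yields a path of $M^*$ using only vertices of the original path. In particular, each $V(C_i)$ separates $a$ from $a'$ in $M$.

We first show that $X$ and $X'$ avoid every $C_i$. Replace the edges of $C_i$ by paths through their cells. We get a connected subgraph $K$ of $M$ that avoids $N(X)\cup N(X')$ and separates $a$ from $a'$. Let $D_a$ and $D_{a'}$ be the components of $M-V(K)$ containing $a$ and $a'$. The subgraph $K$ either lies in $X$ or avoids it, and the same holds for $X'$.

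Suppose that $K$ lies in $X$. Since $M-X$ is connected and contains $a$, it lies in $D_a$. If $K$ also lies in $X'$, then $M-X'$ lies in $D_{a'}$, and $X\cup X'=V(M)$, contrary to Claim~\ref{clm:pocket}. If $K$ avoids $X'$, then $X'\cup\{a'\}$ lies in $D_{a'}$ and hence in $X$, contrary to the maximality of $X'$. So $K$ avoids $X$ and, by symmetry, $X'$.

The connected sets $X\cup\{a\}$ and $X'\cup\{a'\}$ are thus separated by the cycles and contain no node of the annulus. In particular, $X$ and $X'$ are related by the path $T$.

If the skeleton has no $c$ disjoint paths from $C_1$ to $C_c$ in the annulus, then by Menger's theorem a set $Y$ of fewer than $c$ nodes of the annulus separates $a$ from $a'$ in $M$. The sets $X\cup\{a\}$ and $X'\cup\{a'\}$ lie in different components of $M-Y$. One of these components is light, contrary to the maximality of $X$ or $X'$.

Hence the $c$ paths exist, and (D) applies. Extend $T$ by paths in $M^*$ from $x$ and from $x'$ up to their first vertices in the annulus. This gives a path from $C_1$ to $C_c$ with no inner vertex in the annulus, which supplies the edge $uu'$. So $M^*\cup T$ has a $J^+$ minor. By Lemma~\ref{lem:lift}, $Q$ has a $J$ minor. This contradiction proves the claim.

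\medskip

At most $\alpha\Delta+b$ vertices of $M$ have a neighbor in $Z\cup\{o\}$. For each of them choose a maximal pocket containing it, and let $U$ be the union of the chosen pockets. At most $c\Delta_1$ edges of $M$ leave each pocket. In $M$ we have
\[
|\delta(X\setminus X')|+|\delta(X'\setminus X)|\le|\delta(X)|+|\delta(X')|
\]
for all sets $X,X'$. So whenever two of our sets intersect, we can remove the intersection from one of them without increasing the number of edges leaving it. By repeating this we partition $U$ into a bounded number of sets, each contained in a chosen pocket and left by at most $c\Delta_1$ edges of $M$.

As the parts of our partition we take these sets, the components of $Q-o-Z$ other than $M$, and all remaining vertices as singletons. They satisfy the required bound on $|\delta(X)|$.

The quotient consists of $M-U$, which is already drawn, and some \emph{new} vertices. The new vertices are incident with a bounded number of edges in total. Consider a component $W$ of the subgraph induced by the new vertices, and let $a,a'$ be neighbors of $W$ in $M-U$. There is a sequence $X_1,\dots,X_\ell$ of distinct chosen pockets with $a\in N(X_1)$ and $a'\in N(X_\ell)$ in which consecutive pockets are related. As $\ell$ and the degrees are bounded, Claim~\ref{clm:close} shows that $a$ and $a'$ are $d'$-close for a bounded $d'$.

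Draw $W$ in a small disc next to one of its neighbors in $M-U$, or in any face if it has none. Draw the edges leaving $W$ along the arcs that witness closeness. We can do this so that two new edges cross a bounded number of times, since each of them visits a bounded number of faces. We have added a bounded number of crossings, and the lemma follows.
\end{proof}

\begin{thm}\label{thm:char}
For a minor-closed class $\CC$, the following are equivalent:
\begin{itemize}
\item[\rm (a)] there is a function $f$ such that every $G\in\CC$ of maximum degree $\Delta$ is $f(\Delta)$-planar;
\item[\rm (b)] there is a $k$ such that all cubic graphs in $\CC$ are $k$-planar;
\item[\rm (c)] some near-planar graph and some projective-planar graph do not belong to $\CC$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Theorem~\ref{thm:plane}. Assume (c), and take $J,P\notin\CC$ as at the beginning of this section. Let $G\in\CC$ have maximum degree at most $\Delta$. Drawings of blocks can be joined without new crossings, so we may assume that $G$ is 2-connected.

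Take $s$ and $b$ from Lemma~\ref{lem:local}. Call $X\subset V(G)$ a \emph{region} if both $X$ and its complement induce nonempty connected subgraphs and $|\delta(X)|\le b$. Let $G_X$ be the minor of $G$ obtained by contracting the complement of $X$ to a vertex $o$. We first show that there is a bounded $K$ with the following property.

\medskip

(F) If $X$ is a region and $v\in X$ has a neighbor outside $X$, then $X$ has a partition into regions, one of which is $\{v\}$, such that the corresponding quotient of $G_X$ is $K$-planar.

\medskip

Apply Lemma~\ref{lem:local} to $G_X$. Make $\{v\}$ a part of its own, and split all parts into their connected components. Every part is now left by at most $s+b/2+\Delta=b$ edges. The drawing of the quotient needs to be changed only in small discs around its vertices, and each edge receives a bounded number of additional crossings.

Next, enlarge each part $X'\subseteq X$ by adding all components of $G-X'$ that do not contain $V(G)\setminus X$. The enlarged parts are regions, and any two of them are disjoint or nested, so the maximal ones partition $X$. Their quotient is a subgraph of the previous quotient. The part $\{v\}$ is not enlarged, because $G$ is 2-connected. It is not absorbed by another part, because $v$ has a neighbor outside $X$. This proves (F).

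Put $K'=K+2b$. We prove the following statement by induction on $|X|$.

\medskip

(G) For every region $X$ and every ordering $e_1,e_2,\dots$ of $\delta(X)$, the graph $G_X$ has a drawing in which $e_j$ has at most $jK'$ crossings for each $j$, and every other edge has at most $(2b+1)K'$ crossings.

\medskip

If $|X|=1$, no crossings are needed. Otherwise apply (F) with $v$ the end of $e_1$ in $X$. For each part $X'$, order $\delta(X')$ so that the edges of $\delta(X)$ come first, in their old order, and draw $G_{X'}$ on the sphere by induction. Remove a small disc around the contracted vertex of $G_{X'}$, and insert the rest of the drawing in place of the vertex $X'$ of the quotient. The loose ends of the edges of $\delta(X')$ can be matched in an annulus with at most $b$ crossings on each.

Thus every edge of the quotient has at most $K'$ crossings outside the inserted drawings. An edge $e_j$ with an end in $\{v\}$ gets no more. Any other $e_j$ has position at most $j-1$ in the ordering for its part, so it has at most $jK'$ crossings in all. An edge between two parts of $X$ has at most $K'+2bK'$ crossings. The edges inside a part get no new crossings. This proves (G).

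Finally, apply (G) to the complement $X$ of a single vertex. Then $G_X=G$, and so $\lcr(G)\le(2b+1)K'$.
\end{proof}

\begin{cor}
The local crossing number of $H$-minor-free graphs is bounded in terms of their maximum degree if and only if $H$ is projective-planar and is a minor of a near-planar graph.
\end{cor}

For instance, this holds for $H=K_5$ and $H=K_{3,3}$, but not for $H=K_6$.

By Theorems~\ref{thm:plane} and~\ref{thm:char}, the local crossing number of cubic graphs in a minor-closed class is either bounded or reaches $n^{1/8-o(1)}$. In a proper minor-closed class it is always $O(\sqrt n)$. Indeed, repeated use of the separator theorem \cite{AST} orders the vertices so that $O(\sqrt n)$ edges pass over each gap, and we may place the vertices on a circle in this order. We do not know the right exponent between $1/8$ and $1/2$, even for the torus.

\end{document}
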